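\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fC}{\mathfrak C}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\mult}{\mathrm{mult}}
\DeclareMathOperator{\Ext}{Ext}
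\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\centerline{\LARGE \bf Inverting the Quantum Duality Principle}
\bigskip
\centerline{\LARGE \bf for Projective Homogeneous Spaces}

\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the quantum duality principle for projective homogeneous spaces holds without the Ore condition and without a quantum section, and that it can be inverted. For every quantization of every connected affine algebraic group we determine the image and the fibres of the duality. For reductive groups it is a bijection.
\end{abstract}

\tableofcontents

\section{Introduction}

A quantization $\cO_q(G)$ of a Poisson algebraic group determines a quantization of $U(\fg^*)$, where $\fg^*$ is the dual Lie bialgebra. This is Drinfeld's quantum duality principle (QDP). If $H$ is a coisotropic subgroup, then $\fh^\perp$ is a Lie subalgebra of $\fg^*$, and one expects that quantizing $G/H$ and quantizing $U(\fh^\perp)$ are the same problem. Ciccoli and Gavarini proved this for formal homogeneous spaces \cite{cg1}. Their global version \cite{cg2} describes $G/H$ by invariant functions, which are all constant when $G/H$ is projective.

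\medskip

The projective case was treated in \cite{fg} for Grassmannians, and by Ciccoli, Fioresi and Gavarini \cite{cfg} for a general parabolic subgroup $H$. They start from a quantum coisotropic subgroup and a \emph{quantum section} $d\in\cO_q(G)$, whose semi-invariants quantize the homogeneous coordinate ring $\cO(G/H)$. Assuming that $d$ is an Ore element, they build a dual algebra. Their main theorem says that its $(q-1)$-adic completion quantizes $U(\fh^\perp)$ as a subalgebra and left coideal of $U(\fg^*)$.

\medskip

This theorem goes in one direction only, and its hypotheses are restrictive. On the Jordanian projective line no quantum section is an Ore element (\S\ref{jordan}). For the standard quantum projective space there are infinitely many quantizations of $U(\fh^\perp)$, and only one of them comes from a quantum section (\S\ref{projspace}).

\medskip

We remove these hypotheses and prove the converse. Put $\hbar=q-1$, and fix any quantization $A$ over $\bk[[\hbar]]$ of a connected affine algebraic group $G$. A \emph{pointed quantization} of $\cO(G/H)$ is a flat deformation $S$ of it as a graded $A$-comodule algebra, together with a point module deforming the point $eH$. Let $\theta$ be the determinant character of the $G$-module $\cO(G/H)_1$. Let $\Gamma$ be the group of group-like elements of $A$ congruent to $1$ modulo $\hbar$. Our results (Theorem \ref{main} and Corollary \ref{sections}) are the following.

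\medskip

{\it (1)} Every pointed quantization $S$ has a dual $S^\vee$, which quantizes $U(\fh^\perp)$ as a subalgebra and left coideal. It is the algebra of \cite{cfg} whenever the latter is defined.

\smallskip

{\it (2)} If $\theta$ lifts to a group-like element of $A$, then \emph{every} such quantization of $U(\fh^\perp)$ is the dual of a pointed quantization, and the pointed quantizations with a given dual form a $\Gamma$-torsor.

\smallskip

{\it (3)} If $\theta$ does not lift, there is no pointed quantization.

\smallskip

{\it (4)} The quantizations defined by quantum sections are those whose point module is the quotient of $S$ by a two-sided ideal.

\medskip

If $G$ is reductive or perfect, then $\theta$ lifts and $\Gamma=1$, so the duality is a bijection for every projective embedding. For arbitrary $G$ one can always achieve $\theta=1$ by passing to a power of the line bundle and changing its linearization. Like the theorem of \cite{cfg}, ours compares two kinds of quantization; it does not assert that they exist for a given $A$ and $H$.

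\medskip

The converse is the difficult part, since the dual algebra only sees a formal neighbourhood of $eH$. We first show that every formal quantization of a parabolic subgroup is algebraic. We then quantize a power of the line bundle by means of the modular characters of the parabolic subgroups containing $H$. Finally, a finiteness argument lets us assemble the spaces of sections into a graded algebra. The last two steps are needed because, for non-reductive $G$, the relevant obstruction groups need not vanish.

\medskip

Apart from \cite{cg1,cfg}, the closest work known to us is that of Skryabin \cite{sk1,sk2}. For suitable Hopf algebras over a field, he relates quotient module coalgebras to graded comodule algebras and to invariant subalgebras of the ring of fractions. Our problem is instead to control flatness at $q=1$. Several of our tools are borrowed. Point modules come from \cite{atv}, and were studied for quantum flag varieties by Ohn \cite{ohn}. Quantum points are used to embed quantized orbits in quantum groups in \cite{dm}. Families of group-like elements which do not come from the powers of one element occur in \cite{bcgst}, and we handle them in the spirit of the $\mathbb Z$-algebras of \cite{bp}. Our lift of the modular character imitates the homological integral of \cite{lwz}.

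\medskip

Section 2 contains the classical lemmas and Section 3 constructs the quantum subgroups and line bundles. The duality theorem is in Section 4 and the examples are in Section 5.

\section{The classical setting}

Throughout, $\bk$ is an algebraically closed field of characteristic $0$, $G$ is a connected affine algebraic group and $H\ne G$ is a parabolic subgroup. We put $X=G/H$ and $o=eH$. We write $I(H)$ for the ideal of $H$, and $\hO(G)$, $\hO(H)$, $\hO(X)$ for the completed local rings at the base points.

\subsection{Line bundles}

By a $G$-module we mean a left $\cO(G)$-comodule. For a character $\mu$ of $H$, let $\bk_\mu$ be the corresponding one-dimensional comodule and put
$$E(\mu)=\{f\in\cO(G)\mid f(gh)=f(g)\mu(h)\}=H^0(X,\cL_\mu).$$
We call $\mu$ \emph{dominant} if $E(\mu)\neq0$. We fix $\la$ with $\cL_\la$ very ample, so that $\cO(G/H)=\bigoplus_{n\ge0}E(\la^n)$. The top exterior power of $E(\la)$ is given by a character $\theta$ of $G$.

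The unipotent radical of $G$ lies in $H$ and acts trivially on each $E(\mu)$. So all modules built from the $E(\mu)$ by tensor products and duals are semisimple. For dominant $\mu$ we have the following standard facts.

\smallskip

{\it (C1)} $E(\mu)$ is simple and $H^i(X,\cL_\mu)=0$ for $i>0$. These groups are computed by the Hochschild complex of $H$ with coefficients in $\cO(G)$ twisted by $\mu^{-1}$. Evaluation at $e$ induces $\Ext^i_G(M,E(\mu))\cong\Ext^i_H(M,\bk_\mu)$ for every $G$-module $M$; in particular $H^i(G,\bk)=H^i(H,\bk)$. See \cite[I.4--5, II.4--5]{ja}.

\smallskip

{\it (C2)} The multiplication $\mult:E(\mu)^{\otimes r}\to E(\mu^r)$ is onto, and $E(\mu^r)$ does not occur in its kernel.

\smallskip

{\it (C3)} The commutative algebra $\cO(G/H)$ is defined by quadratic relations (Kostant; see \cite[\S3.5]{bk}).

\smallskip

The space $H^i(G,\bk)\cdot\id$ is a direct summand of $\Ext^i_G(E(\mu),E(\mu))$ isomorphic to $H^i(G,\bk)$. We call its elements \emph{scalar}.

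\begin{lemma}\label{leibniz}
Let $\mu$ be dominant and $r\ge2$. Suppose that classes $c_1,\dots,c_r$ in $\Ext^1_G(E(\mu),E(\mu))$ and $c$ in $\Ext^1_G(E(\mu^r),E(\mu^r))$ satisfy
\begin{equation}\label{eq-leibniz}
c\circ\mult=\mult\circ\textstyle\sum_i\id\otimes\cdots\otimes c_i\otimes\cdots\otimes\id .
\end{equation}
Then all $c_i-c_j$ are scalar. If $c=0$, then all $c_i$ are scalar and $\sum c_i=0$.
\end{lemma}

\begin{proof}
Suppose first that $c_i$ and $c$ are linear endomorphisms satisfying \eqref{eq-leibniz}. For nonzero $f_i\in E(\mu)$, the rational function $\sum c_i(f_i)/f_i$ equals $c(f_1\cdots f_r)/(f_1\cdots f_r)$, so it is symmetric in the $f_i$. Hence $(c_i-c_j)(f)/f$ does not depend on $f$. Taking an eigenvector for $f$ shows that it is a constant. If $c=0$, the same holds for each $c_i(f)/f$, and the constants have sum zero.

In either case the solutions form the kernel $Z$ of a morphism of semisimple $G$-modules. The kernel and the image of such a morphism are direct summands, so the solutions in $\Ext^1$ form the space $H^1(G,Z)$. The claim follows.
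\end{proof}

\subsection{Formal cocycles}

\begin{lemma}\label{regular}
Let $c\in\hO(H)\otimes\fg/\fh$. If $c(hh')-c(h)-\mathrm{Ad}_h\,c(h')$ is the Taylor series of a regular function on $H\times H$, then $c$ is the Taylor series of a regular function on $H$.
\end{lemma}

\begin{proof}
Differentiating in $h'$ at $e$ shows that the differential of $c$ is a closed regular $1$-form $\omega$ on $H$. Let $T$ be a maximal torus of $H$. As $T$ is commutative,
$$c(t)+\mathrm{Ad}_t\,c(t')-c(t')-\mathrm{Ad}_{t'}\,c(t)$$
is regular on $T\times T$. The weights of $T$ on $\fg/\fh$ are nonzero, so some $\xi\in\mathrm{Lie}(T)$ acts invertibly on $\fg/\fh$. Differentiating in $t'$ along $\xi$, we find that $c|_T$ is regular.

The big cell of $H$ is an open subset isomorphic to $T\times\mathbb A^k$, with $T=T\times\{0\}$. Since $\omega$ is exact on $T$, it is exact on the big cell by the Poincar\'e lemma. So $c$ is a rational function with regular differential. In characteristic $0$ such a function has no poles.
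\end{proof}

\subsection{Modular characters}

For a connected affine algebraic group $P$, let $\kappa_P$ be the determinant of the adjoint action on the Lie algebra of its unipotent radical. Let $\Xi$ be the group of characters of $H$ generated by the $\kappa_P|_H$, for all closed subgroups $H\subseteq P\subseteq G$.

\begin{lemma}\label{lattice}
There are positive integers $a,b$ with $\la^a\theta^{-b}\in\Xi$.
\end{lemma}

\begin{proof}
The solvable radical of $G$ acts on $E(\la)$ through $\la$. So $\la^{r}\theta^{-1}$ is trivial on the radical, where $r=\dim E(\la)$. The characters of $H$ with this property span the same rational vector space as the fundamental weights attached to the maximal parabolic subgroups $P\supseteq H$. For such a $P$, the character $\kappa_P\kappa_G^{-1}$ is a nonzero rational multiple of its fundamental weight.
\end{proof}

The dual algebra $\Lambda_0=\cO(P)^*$ acts on $\cO(P)$ on the right by $f\cdot\phi=(\phi\otimes\id)\Delta f$. This action commutes with the right coaction $\Delta$.

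\begin{lemma}\label{tor}
The trivial left $\Lambda_0$-module has a resolution $0\to M_u\to\cdots\to M_0$ by finitely generated projective modules with the following property. The complex $\cO(P)\otimes_{\Lambda_0}M_\bullet$ has homology only in degree $u$, and this homology is the one-dimensional right comodule defined by $\kappa_P$.
\end{lemma}

\begin{proof}
Write $P=L\ltimes N$ with $L$ reductive and $N$ unipotent. Put $\fn=\mathrm{Lie}(N)$ and $u=\dim N$. Take
$$M_i=\Lambda_0\otimes_{\cO(L)^*}\textstyle\bigwedge^i\fn$$
with the Chevalley--Eilenberg differential. As $\cO(L)^*$ is a product of matrix algebras, $\bigwedge^i\fn$ is finitely generated and projective over it, and so is $M_i$ over $\Lambda_0$. The complex $M_\bullet$ is the linear dual of the de Rham complex of the affine space $P/L$, so it resolves $\bk$.

The complex $\cO(P)\otimes_{\Lambda_0}M_\bullet$ consists of the $L$-coinvariants of the complex computing $H_\bullet(\fn,\cO(P))$. By Poincar\'e duality for $\fn$ and the Poincar\'e lemma for $N$, this homology is $\cO(L)\otimes\bigwedge^u\fn$, in degree $u$. Its $L$-coinvariants are spanned by the image of $\kappa_P\otimes\bigwedge^u\fn$.
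\end{proof}

\section{Quantum subgroups and quantum line bundles}

\subsection{Quantum groups}

Put $R=\bk[[\hbar]]$ and $R_n=R/\hbar^nR$. We call an $R$-module \emph{flat} if it is torsion-free and $\hbar$-adically complete and separated. Tensor products are completed, and a bar denotes reduction modulo $\hbar$.

Let $M$ be flat. A \emph{lift} of a subspace $Y\subseteq\overline M$ is a closed submodule $M'$ with image $Y$ such that $M'\cap\hbar M=\hbar M'$. If one lift of $Y$ contains another, they are equal. In a free $R_n$-module, a lift of $Y$ means the span of a set of lifts of a basis of $Y$.

\begin{lemma}\label{kernel}
Let $\cK^0\xrightarrow{\partial}\cK^1\to\cK^2$ be a complex of flat $R$-modules, or of free $R_n$-modules, which is exact modulo $\hbar$. Then $\Ker\partial$ is a lift of $\Ker\bar\partial$.
\end{lemma}

\begin{proof}
If $\partial x=\hbar^iy$ with $i\ge1$ (and $i<n$), then $\bar y$ is a cocycle, hence a coboundary. Correcting $x$ by a multiple of $\hbar^i$ therefore increases $i$. So $\Ker\partial$ maps onto $\Ker\bar\partial$. Conversely, the lowest order term of an element of $\Ker\partial$ lies in $\Ker\bar\partial$, so lifts of a basis span $\Ker\partial$ topologically.
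\end{proof}

We fix a flat topological Hopf algebra $A$ with $\overline A=\cO(G)$. The $(q-1)$-adic completion of any quantum group in the sense of \cite{cfg} is an example. We assume that $H$ is coisotropic for the resulting Poisson structure. A superscript $+$ denotes intersection with the kernel of the counit.

Let $\Gamma$ be the group of group-like elements of $A$ lifting $1$. If $\nu$ is a unit of $\overline A$ and $b\geq1$, successive approximation shows that $x\mapsto x^b$ is a bijection from lifts of $\nu$ to lifts of $\nu^b$. The same holds in $A\otimes A$. Hence \emph{if $\nu$ is a character and $x^b$ is group-like, then $x$ is group-like}. In particular $\Gamma$ is divisible.

The ring $A$ is noetherian. For a closed subgroup $P$, let $\fm_P\subset A$ be the preimage of $I(P)$. This ideal is polycentral, so it has the Artin--Rees property \cite[\S4.2]{mr}. Thus $\fm_P$-adic completion is exact on finitely generated modules. In particular it preserves flatness and commutes with reduction.

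Let $F$ be the completion of $A$ for $P=\{e\}$, and $\fm$ its maximal ideal. Then $\overline F=\hO(G)$ and $A\subseteq F$. For $F$, closures and tensor products refer to the $\fm$-adic topology. We recall the following from \cite{ga} and \cite[\S4.2]{cfg}.

Let $j_1,\dots,j_\ell\in F^+$ lift a regular system of parameters. Each element of $F$ is uniquely a series, with coefficients in $R$, in the monomials $j^e=j_\ell^{e_\ell}\cdots j_1^{e_1}$. The $\hbar$-adic completion $F^\vee$ of $\sum_p\hbar^{-p}\fm^p$ has the $\hbar^{-|e|}j^e$ as a topological basis, and is a Hopf algebra quantizing $U(\fg^*)$. It is the algebra $\widehat{\cO_q}(G)^\vee$ of \cite{cfg}. The continuous dual $U$ of $F$ is a Hopf algebra quantizing $U(\fg)$.

\subsection{Formal quantum homogeneous spaces}

\begin{definition}
A \emph{formal quantization} of $X$ is a subalgebra and left coideal $C\subseteq F$ which lifts $\hO(X)$. We write $C^\vee$ for the closed subalgebra of $F^\vee$ generated by $\hbar^{-1}C^+$. We denote by $\cD$ the set of subalgebras and left coideals of $F^\vee$ which lift $U(\fh^\perp)$.
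\end{definition}

The next result is the formal QDP of Ciccoli and Gavarini \cite{cg1}. We include a proof for completeness.

\begin{proposition}\label{formal}
The map $C\mapsto C^\vee$ is a bijection from the formal quantizations of $X$ to $\cD$, with inverse $\fC\mapsto\fC\cap F$.
\end{proposition}

\begin{proof}
Let $s=\dim X$. Given $C$, choose the parameters with $j_1,\dots,j_s\in C$. Then $C$ consists of the series in these $s$ elements, and the corresponding $\hbar^{-|e|}j^e$ form a topological basis of $C^\vee$. Also $\Delta(f)\in f\otimes1+F\otimes C^+$ for $f\in C^+$. So $C^\vee\in\cD$ and $C^\vee\cap F=C$.

Let $\fC\in\cD$. We look for $x_1,\dots,x_s\in\fC\cap\hbar^{-1}F^+$ lifting a basis of $\fh^\perp$. Suppose that we have lifts $x_i\in\fC^+$ with $x_i=y_i+\hbar^nz_i$, where $y_i\in\hbar^{-1}F^+$ and $z_i\in F^\vee$. This is possible for $n=1$. Complete the $\hbar y_i$ to a system of parameters $\hbar y_1,\dots,\hbar y_\ell$. Put $\delta x=\Delta x-x\otimes1-1\otimes x$, and let $p:F^\vee\to F^\vee/\fC$ be the projection. Then $(\id\otimes p)\delta x_i=0$, while
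$$\delta y_i=\textstyle\sum_{e,f\neq0}c_{ef}\,\hbar^{|e|+|f|-1}\,y^e\otimes y^f,\qquad c_{ef}\in R.$$
If $y^f$ involves only $y_1,\dots,y_s$, then $p(y^f)$ is divisible by $\hbar^n$. The other $p(y^f)$ form a topological basis. Comparing coefficients of $\hbar^n$, we see that $(\id\otimes\bar p)\delta\bar z_i$ has total PBW degree at most $n+1$.

Suppose that $\bar z_i$ has degree greater than $n+1$. Its symbol $\sigma$, a polynomial on $\fg$, then satisfies $\sigma(\xi+\eta)=\sigma(\xi)+\sigma(\eta)$ for $\eta\in\fh$. Differentiating at $\eta=0$ gives $\sigma\in\mathrm{Sym}(\fh^\perp)$. We can therefore lower the degree of $\bar z_i$ by subtracting from $x_i$ a polynomial in $x_1,\dots,x_s$ multiplied by $\hbar^n$. Once the degree is at most $n+1$, we have $x_i\in\hbar^{-1}F^++\hbar^{n+1}F^\vee$. As $\hbar^{-1}F^+$ is closed in $F^\vee$, the required elements are obtained in the limit.

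Now $C=\fC\cap F$ is a subalgebra and left coideal which consists of the series in $\hbar x_1,\dots,\hbar x_s$. The left coideal $\overline C$ is killed by $\fh\subset T_eG$, hence by the corresponding left-invariant vector fields. So $\overline C=\hO(X)$, and $C^\vee=\fC$.
\end{proof}

With parameters chosen as in this proof, $FC^+$ consists of the series all of whose monomials involve one of $j_1,\dots,j_s$. So it is a left ideal and a coideal, and $F/FC^+$ is flat with reduction $\hO(H)$. If $\pi$ is the projection onto it, then
\begin{equation}\label{coinv}
C=\{f\in F\mid(\id\otimes\pi)\Delta f=f\otimes\pi(1)\}.
\end{equation}
Indeed the right side contains $C$, and the lowest order term of each of its elements lies in $\hO(X)$.

\subsection{Quantum coisotropic subgroups}

A \emph{quantization of $H$} is a quotient $Q=A/I$, where $I$ is a left ideal and coideal lifting $I(H)$. This is the completed form of a quantum coisotropic subgroup in \cite{cfg}. We write $\pi$ for the projection and $1_Q=\pi(1)$. The results of this subsection apply to any parabolic subgroup in place of $H$.

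\begin{proposition}\label{algebraic}
Let $C$ be a formal quantization of $X$ and put $I_C=A\cap FC^+$. Then $Q_C=A/I_C$ is a quantization of $H$, and $FI_C=FC^+$.
\end{proposition}

\begin{proof}
Let $\pi:F\to\widehat Q=F/FC^+$. We first show that $I_C$ maps onto $I(H)$. Assume that each element of $I(H)$ has a lift $a\in A$ with $\pi(a)\in\hbar^n\widehat Q$. This holds for $n=1$.

Choose such lifts for a basis of $I(H)$, and arbitrary lifts for a basis of a complement. They span closed submodules with $A=A'\oplus A''$. Here $\pi(A')\subseteq\hbar^n\widehat Q$, and $\bar\pi$ maps $\overline{A''}$ isomorphically onto $\cO(H)\subset\hO(H)$. Define
$$\phi:I(H)\to\hO(H),\qquad\phi(\bar a)=\overline{\hbar^{-n}\pi(a)}\quad(a\in A'),$$
and extend $\phi$ by zero on $\overline{A''}$.

If $a\in A$ and $\pi(a)\in\hbar^n\widehat Q$, then the $A''$-component of $a$ is divisible by $\hbar^n$. So $\overline{\hbar^{-n}\pi(a)}-\phi(\bar a)$ is regular. It follows that $I(H)\to\hO(H)/\cO(H)$ is $\cO(G)$-linear. Differentiation along right-invariant vector fields gives an isomorphism
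$$\nabla:I(H)/I(H)^2\cong\cO(H)\otimes(\fg/\fh)^*.$$
Hence there is $c\in\hO(H)\otimes\fg/\fh$ with $\phi(f)\equiv\langle\nabla f,c\rangle$ modulo $\cO(H)$ for all $f\in I(H)$.

Let $a\in A'$ and $f=\bar a$. We have $\Delta\pi(a)=(\pi\otimes\pi)\Delta a$. As before, the component of $\Delta a$ in $A''\otimes A''$ is divisible by $\hbar^n$. The component in $A'\otimes A'$ has image divisible by $\hbar^{2n}$. Therefore
$$\Delta\phi(f)\equiv(\phi\otimes\bar\pi+\bar\pi\otimes\phi)\Delta f\pmod{\cO(H\times H)}.$$
This says that $\langle\nabla f(hh'),\,c(hh')-c(h)-\mathrm{Ad}_h\,c(h')\rangle$ is regular. We may take for $\nabla f$ any constant function, so $c$ is regular by Lemma \ref{regular}.

Thus $\phi$ takes values in $\cO(H)$. Correcting our lifts by elements of $\hbar^nA''$ gives the assumption for $n+1$. The corrections converge, so $I_C$ maps onto $I(H)$.

As $\widehat Q$ is flat, $I_C$ is a lift of $I(H)$. It is a left ideal. It is a coideal because $Q_C\otimes Q_C\to\widehat Q\otimes\widehat Q$ is injective modulo $\hbar$, hence injective. Finally, $FI_C\subseteq FC^+$ are lifts of the same ideal, so they are equal.
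\end{proof}

\begin{proposition}\label{push}
Let $Q=A/I$ be a quantization of $H$, and let $P\supseteq H$ be a closed subgroup. There is a formal quantization $C$ of $G/P$ with $I_C\subseteq I$.
\end{proposition}

\begin{proof}
Consider the cobar complex $A\otimes Q^{\otimes\bullet}$, whose first differential is $\partial f=(\id\otimes\pi)\Delta f-f\otimes1_Q$. Let $\cK^\bullet$ be its $\fm_P$-adic completion in the first factor. The differentials are continuous, because $\fm_P$ is a Hopf ideal modulo $\hbar$ and $\fm_PQ\subseteq\hbar Q$.

By the Artin--Rees property for $G^{i+1}$, each $\cK^i$ is flat. Moreover $\overline{\cK^\bullet}$ is the inverse limit of the Hochschild complexes of $H$ with coefficients in $\cO(G)/I(P)^n$. The bundle $G\to G/P$ is locally trivial, so
$$\cO(G)/I(P)^n\cong\cO(Y_n)\otimes\cO(P),$$
where the $Y_n$ are the infinitesimal neighbourhoods of $eP$. By (C1) for $P/H$, these complexes have cohomology $\cO(Y_n)$, in degree $0$ only. The transition maps are onto, both on terms and on cohomology. So $\overline{\cK^\bullet}$ has cohomology $\hO(G/P)$, in degree $0$ only. By Lemma \ref{kernel}, the subalgebra $\Ker\partial\subseteq\cK^0$ lifts $\hO(G/P)$.

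Let $C$ be its image in $F$. It consists of the series in lifts of parameters of $G/P$, so it is a subalgebra lifting $\hO(G/P)$. For $u\in U$, the operator $(u\otimes\id)\Delta$ on $A$ is $\fm_P$-adically continuous and commutes with $\partial$. Hence $C$ is stable under all these operators, so it is a left coideal.

Applying $\ep\otimes\id$ to $\partial f=0$ gives $C^+\subseteq FI$. The map $Q\to F/FI$ is injective modulo $\hbar$, so $I_C\subseteq A\cap FI=I$.
\end{proof}

Taking $P=H$, and using Propositions \ref{formal} and \ref{algebraic}, we get a first converse statement.

\begin{corollary}\label{subgroups}
The map $C^\vee\mapsto Q_C$ is a bijection from $\cD$ to the set of quantizations of $H$.
\end{corollary}

\subsection{Quantum line bundles}

Let $Q$ be a quantization of $H$. The reduction of a group-like element of $Q$ is a character of $H$. For two group-like elements $\chi,\psi$ put
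$$A(\psi,\chi)=\{f\in A\mid\textstyle\sum f_{(1)}\otimes f_{(2)}\chi=f\otimes\psi\}.$$
For $\chi=1_Q$ these are semi-invariants as in \cite{cfg}. By coassociativity, $A(\psi,\chi)$ is a left coideal. Its elements satisfy $f\chi=\ep(f)\psi$. Directly from the definition,
\begin{equation}\label{product}
A(\varphi,\psi)\,A(\psi,\chi)\subseteq A(\varphi,\chi),\qquad
A(g\psi,g'\chi)=g\,A(\psi,\chi)\,g'^{-1},
\end{equation}
where $g,g'\in A$ are group-like. All this, and the next lemma, also applies over $R_n$.

\begin{lemma}\label{bundles}
(a) If $\bar\psi\bar\chi^{-1}$ is dominant, then $A(\psi,\chi)$ lifts $E(\bar\psi\bar\chi^{-1})$.

(b) If $\bar\psi\bar\chi^{-1}$ is the restriction of a character $\nu$ of $G$, then $\psi=g\chi$ for a unique group-like $g\in A$, and $\bar g=\nu$.
\end{lemma}

\begin{proof}
Consider $A$ as a right $Q$-comodule via $f\mapsto\sum f_{(1)}\otimes f_{(2)}\chi$, and $R\psi$ as a left one. Then $A(\psi,\chi)$ is the $H^0$ of their cobar complex, so (a) follows from (C1) and Lemma \ref{kernel}.

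In (b), $A(\psi,\chi)$ is a left coideal lifting $\bk\nu$. Its unique element $g$ with $\ep(g)=1$ is therefore group-like, and $g\chi=\psi$. Any group-like solution of $g\chi=\psi$ lies in $A(\psi,\chi)$, which gives uniqueness.
\end{proof}

We say that a character \emph{lifts to $Q$}, or to $A$, if it is the reduction of a group-like element.

\begin{proposition}\label{modular}
Every character in $\Xi$ lifts to $Q$.
\end{proposition}

\begin{proof}
We first show that if $D$ is a flat coalgebra with $\overline D=\cO(P)$, and $1$ lifts to $D$, then so do $\kappa_P^{\pm1}$.

The algebra $\Lambda=\Hom_R(D,R)$ is flat with reduction $\Lambda_0$, and the lift of $1$ makes $R$ a $\Lambda$-module. Lifting idempotents, we lift each $M_i$ of Lemma \ref{tor} to a finitely generated projective $\Lambda$-module $\widetilde M_i$. The surjection $M_0\to\bk$ lifts to a surjection $\widetilde M_0\to R$. Its kernel is flat and reduces to the image of $M_1$. Repeating this step, we lift the whole resolution.

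Then $D\otimes_\Lambda\widetilde M_\bullet$ is a complex of right $D$-comodules. Its terms are direct summands of finite sums of copies of $D$, so they are flat. By Lemmas \ref{tor} and \ref{kernel}, its homology in degree $u$ is a comodule free of rank one, given by a group-like element lifting $\kappa_P$. The same argument for the co-opposite coalgebra lifts $\kappa_{P^{\mathrm{op}}}=\kappa_P^{-1}$.

Now let $\chi\in Q$ be group-like and $P\supseteq H$. The map $A\to Q$, $f\mapsto f\chi$, is a surjection of module coalgebras whose kernel lifts $I(H)$. By Propositions \ref{push} and \ref{algebraic}, it factors through a quantization $D$ of $P$. The images in $Q$ of the group-like elements found above lift $\kappa_P^{\pm1}\bar\chi$. Starting from $1_Q$ and iterating, we reach every element of $\Xi$.
\end{proof}

\begin{corollary}\label{power}
Let $a$ be as in Lemma \ref{lattice}. If $\theta$ lifts to $A$, then all powers of $\la^a$ lift to $Q$. Conversely, if $\la^a$ lifts to $Q$, then $\theta$ lifts to $A$.
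\end{corollary}

\begin{proof}
For the first claim, multiply a lift of $(\la^a\theta^{-b})^j$ by a lift of $\theta^{bj}$. For the second, apply Lemma \ref{bundles}(b) to lifts of $\la^a$ and $\la^a\theta^{-b}$. This lifts $\theta^b$, and we take a $b$-th root.
\end{proof}

\subsection{Tensor powers}

The spaces $A(\psi,\chi)$ can be multiplied only when their indices match. To obtain a graded algebra, we shall arrange that consecutive ones are isomorphic comodules.

We use elementary deformation theory. Let $(D,K)$ be $(A,G)$ or $(Q,H)$. A \emph{comodule of order $n$} is a left $D/\hbar^nD$-comodule $M$ which is free of finite rank over $R_n$. Let $(w_{ij})$ be a matrix over $D$ lifting its matrix of coefficients. The reduction of
$$\hbar^{-n}\big(\Delta w_{ij}-\textstyle\sum_kw_{ik}\otimes w_{kj}\big)$$
is a $2$-cocycle. Its class $\ob(M)\in\Ext^2_K(\overline M,\overline M)$ vanishes exactly when $M$ extends to order $n+1$. The matrices of two extensions differ by $\hbar^n$ times a $1$-cocycle. Its class $[M'-M'']\in\Ext^1_K(\overline M,\overline M)$ vanishes exactly when the identity of $M$ extends to an isomorphism.

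These formulas show that both classes are natural for morphisms and additive on tensor products. This includes the product of an $A$-comodule by a $Q$-comodule. We regard group-like elements as comodules of rank one, and write $gVg'$ for $Rg\otimes V\otimes Rg'$. The space $H^1(G,\bk)$ consists of the primitive elements $p$ of $\cO(G)$, and twisting by $1+\hbar^np$ changes an extension by the scalar class $p$.

\medskip

Let $\mu$ be dominant. A \emph{deformation} of $E(\mu)$ is an $A$-comodule, free over $R$ or $R_n$, with reduction $E(\mu)$. Looking at lowest order terms, we see that its endomorphisms are scalars. So $[V'-V]$ is defined whenever $V,V'$ have order $n+1$ and are isomorphic modulo $\hbar^n$, and it vanishes exactly when $V\cong V'$. Likewise, deformations which are isomorphic to every order are isomorphic.

Let $V_1,\dots,V_r$ be deformations of $E(\mu)$. A \emph{Cartan quotient} of $V_1\otimes\cdots\otimes V_r$ is a morphism onto a deformation of $E(\mu^r)$ which reduces to $\mult$. If one exists, its kernel is unique. Indeed, by (C2) the kernel of one Cartan quotient admits no nonzero morphism to the target of another. By naturality we obtain the following rule.

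\smallskip

{\it $(*)$ Let $V_i,V'_i$ have order $n+1$, with $V_i\cong V_i'$ modulo $\hbar^n$. Suppose that both tensor products have Cartan quotients $W,W'$. Then $c_i=[V'_i-V_i]$ and $c=[W'-W]$ satisfy the hypothesis of Lemma \ref{leibniz}.}

\begin{lemma}\label{follower}
Let $V,V',V''$ be deformations of $E(\mu)$ over $R$. If $V'\otimes V$ and $V''\otimes V$ have Cartan quotients, then $V''\cong gV'$ for some $g\in\Gamma$. If $V\otimes V'$ and $V\otimes V''$ have Cartan quotients, then $V''\cong V'g$ for some $g\in\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $V''\cong gV'$ modulo $\hbar^n$, for a group-like $g\in A/\hbar^nA$ lifting $1$. Both $V'$ and $V''$ extend to order $n+1$, so $\ob(g)\cdot\id=0$. Hence $g$ extends. By $(*)$, the class $[V''-gV']$ is scalar, and we kill it by changing the extension of $g$. Passing to the limit gives the first claim. The second is symmetric.
\end{proof}

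The next lemma replaces the rigidity of representations of reductive groups. It uses a slice argument of the kind familiar from \cite{nr}.

\begin{lemma}\label{finite}
Up to isomorphism and the twists $V\mapsto gV$ with $g\in\Gamma$, there are only finitely many deformations of $E(\mu)$ over $R$.
\end{lemma}

\begin{proof}
Let $r=\dim E(\mu)$. A deformation has a matrix $w\in GL_r(A)$, with fixed reduction. The formula
$$x\cdot u=(\id\otimes u)(w^{-1}xw),\qquad x\in M_r(R),\ u\in U,$$
makes $M_r(R)$ a right $U$-module algebra. If $w$ and $w'$ give the same action, then $w'w^{-1}$ commutes with $M_r(R)$. So $w'=gw$ with $g\in A$, and comparing coproducts gives $g\in\Gamma$. It is therefore enough to show that there are finitely many actions up to conjugation by $1+\hbar M_r(R)$.

Let $u_1,\dots,u_\ell\in U$ lift a basis of $\fg$. An action is determined by the operators of the $u_i$. These form an $R$-point $z$ of the vector space $\mathcal E=\End(M_r(\bk))^\ell$, with fixed reduction $z_0$. Expand $[u_i,u_j]$ and $\Delta u_i$ as $\hbar$-adically convergent series in the $u_k$. This gives equations $f_\nu(z)=0$ with $f_\nu\in\cO(\mathcal E)[[\hbar]]$. The $\bar f_\nu$ define the variety $Z$ of actions of $\fg$ on $M_r(\bk)$ by derivations, that is, of homomorphisms $\fg\to\mathfrak{sl}_r$.

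The irreducible homomorphisms form an open subset of $Z$ containing $z_0$. They factor through the semisimple quotient of $\fg$, because an irreducible subalgebra of $\mathfrak{sl}_r$ is semisimple. So they form finitely many $PGL_r$-orbits, all of the same dimension by Schur's lemma. Hence the orbit of $z_0$ is open in $Z$.

Let $\mathcal T\subseteq\mathcal E$ be a complement to the tangent space of this orbit. Then $z_0$ is an isolated point of $Z\cap(z_0+\mathcal T)$. By successive approximation, each $z$ is conjugate to a point of $z_0+\hbar\mathcal T[[\hbar]]$. Such solutions are $R$-points of the quotient $\mathcal R$ of $R[[\mathcal T^*]]$ by the equations $f_\nu$. The ring $\mathcal R/\hbar\mathcal R$ is artinian, so $\mathcal R$ is a finite $R$-module. Therefore it has finitely many $R$-points.
\end{proof}

\begin{proposition}\label{chain}
Assume that $\theta$ lifts to $A$. Then $\la$ lifts to $Q$. For each lift $\chi$ there are group-like elements $\chi_0=1_Q,\ \chi_1=\chi,\ \chi_2,\dots$ of $Q$, with $\bar\chi_i=\la^i$, such that the comodules $A(\chi_{i+1},\chi_i)$ are all isomorphic.
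\end{proposition}

\begin{proof}
By \eqref{product} and Lemma \ref{bundles}, multiplication in $A$ provides Cartan quotients for all the products of consecutive spaces used below.

\smallskip

{\it Step 1: a sequence for a power of $\la$.} By Corollary \ref{power} there are lifts $\psi_j$ of $\la^{aj}$, with $\psi_0=1_Q$. Put $W_j=A(\psi_{j+1},\psi_j)$. Write $W\sim W'$ if $W'\cong gWg'$ with $g,g'\in\Gamma$.

If $W_j\cong gW_ig'$ with $i,j\ge1$, then $W_i\otimes g'W_{j-1}$ has a Cartan quotient. So $W_{j-1}\sim W_{i-1}$ by Lemma \ref{follower}. There are finitely many classes by Lemma \ref{finite}, so $W_p\cong gW_0g'$ for some $p\ge2$.

Replace $\psi_p$ by $g'\psi_p$ and $\psi_{p+1}$ by $g^{-1}\psi_{p+1}$. By \eqref{product}, we now have $W_p\cong W_0$. Inductively, suppose that $W_{p+j}\cong W_j$. Lemma \ref{follower} gives $W_{p+j+1}\cong g''W_{j+1}$, and we replace $\psi_{p+j+2}$ by $g''^{-1}\psi_{p+j+2}$. This does not affect $W_0,\dots,W_{p+j}$. So we may assume $W_{p+j}\cong W_j$ for all $j$.

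By uniqueness of Cartan quotients, the $A(\psi_{(j+1)p},\psi_{jp})$ are then all isomorphic. Put $N=ap$ and rename. We have lifts $\psi_j$ of $\la^{jN}$, with $\psi_0=1_Q$, such that all $A(\psi_{j+1},\psi_j)$ are isomorphic.

\smallskip

{\it Step 2: a sequence for $\la$.} Suppose that we have group-like $\chi_i\in Q/\hbar^nQ$ lifting $\la^i$, with $\chi_{jN}\equiv\psi_j$, such that the $V_i=A(\chi_{i+1},\chi_i)$ are all isomorphic. This holds for $n=1$. We extend them to order $n+1$.

The counit is a morphism of $Q$-comodules $V_i\otimes R_n\chi_i\to R_n\chi_{i+1}$, which reduces to evaluation at $e$. Naturality and (C1) give
$$\ob(V_i)=\big(\ob(\chi_{i+1})-\ob(\chi_i)\big)\cdot\id .$$
So the classes $\ob(\chi_i)\in H^2(G,\bk)$ form an arithmetic progression. They vanish for $i=0$ and $i=N$, hence for all $i$. Extend the $\chi_i$, keeping $\chi_{jN}\equiv\psi_j$. For the resulting $V_i$ of order $n+1$, put $c_i=[V_i-V_0]$.

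Apply $(*)$ to $V_{i+2}\otimes V_{i+1}$ and $V_{i+1}\otimes V_i$. It shows that $c_{i+2}-2c_{i+1}+c_i$ is scalar, so $c_i\equiv ic_1$ modulo scalars.

Next apply $(*)$ to the products $V_{jN+N-1}\otimes\cdots\otimes V_{jN}$ for two consecutive values of $j$. Their Cartan quotients are isomorphic by Step 1. So all $c_{i+N}-c_i$ are scalar, and the sum $c_{jN}+\cdots+c_{jN+N-1}$ does not depend on $j$. Thus $Nc_1$ is scalar, and so is every $c_i$.

Write the common sum as $Nc$, and put $p_i=\sum_{k<i}(c-c_k)\in H^1(G,\bk)$. Then $p_{jN}=0$. Replacing $\chi_i$ by $(1+\hbar^np_i)\chi_i$ changes $V_i$ by the class $p_{i+1}-p_i=c-c_i$. The new $V_i$ are all isomorphic. This completes the induction, and we pass to the limit.

\smallskip

{\it Step 3: the choice of $\chi_1$.} By Lemma \ref{bundles}(b), any lift of $\la$ is $g\chi_1$ with $g\in\Gamma$. Twisting on the right is an action of $\Gamma$ on the finite set of Lemma \ref{finite}. It is trivial because $\Gamma$ is divisible. Starting from $g_0=1$ and $g_1=g$, we can therefore choose $g_{i+1}\in\Gamma$ with $g_{i+1}V_0g_i^{-1}\cong gV_0$. By \eqref{product}, the sequence $g_i\chi_i$ is as required.
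\end{proof}

\section{The Quantum Duality Principle}

\subsection{The dual of a pointed quantization}

\begin{definition}
A \emph{pointed quantization} of $\cO(G/H)$ is a pair $(S,J)$ as follows.

{\it (a)} $S=\bigoplus_{n\ge0}S_n$ is a graded left $A$-comodule algebra, with each $S_n$ free of finite rank over $R$. Its reduction is identified with $\cO(G/H)$ as a graded comodule algebra.

{\it (b)} $J$ is a graded left ideal, and $J_n$ lifts $\{f\in E(\la^n)\mid f(e)=0\}$.

We denote by $\cP$ the set of such pairs, up to isomorphisms reducing to the identity.
\end{definition}

Every quantum projective homogeneous space of \cite{cfg} gives a pointed quantization: take for $S_n\subset A$ the completion of $\cO_q(G/H)_n$, and put $J_n=S_n^+$.

In general $S$ need not embed in $A$, but each of its graded pieces does. Choose a generator $m_i$ of $(S/J)_i$ whose reduction is the class of a function with value $1$ at $e$. For $f\in S_n$ define $e_i(f)\in R$ by $fm_i=e_i(f)m_{i+n}$. Put $\iota_i=(\id\otimes e_i)\rho$, where $\rho$ is the coaction. Then $\iota_i$ is a comodule isomorphism from $S_n$ to a left coideal of $A$ lifting $E(\la^n)$, and
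\begin{equation}\label{iota}
\iota_i(f'f)=\iota_{i+n}(f')\,\iota_i(f)\qquad(f\in S_n).
\end{equation}
Put $V_i=\iota_i(S_1)$ and choose $d_i\in V_i$ with $\ep(d_i)=1$. This element is invertible in the local ring $F$. Let $C_i$ be the closed subalgebra of $F$ generated by $d_i^{-1}V_i$. It does not depend on the choices, since another $d_i$ differs on the right by a unit of $C_i$.

\begin{proposition}\label{forward}
Each $C_i$ is a formal quantization of $X$, and $C_{i+1}=d_iC_id_i^{-1}$.
\end{proposition}

\begin{proof}
Choose a basis $t_0,\dots,t_k$ of $E(\la)$ with $t_\alpha(e)=\delta_{\alpha0}$. Take lifts $v_\alpha\in V_i$ and $v'_\alpha\in V_{i+1}$ with counits $\delta_{\alpha0}$. We may assume $d_i=v_0$ and $d_{i+1}=v_0'$. Put
$$x_\alpha=v_\alpha d_i^{-1},\qquad y_\alpha=d_{i+1}^{-1}v'_\alpha,$$
so that $x_0=y_0=1$. Let $B\subseteq F$ be the image of the algebra of noncommutative power series over $R$ in the $x_\alpha,y_\alpha$ with $\alpha\ge1$. By linear compactness, $B$ and $\hbar B$ are closed.

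By \eqref{iota}, $V_{i+1}V_i=\iota_i(S_2)$ is a lift of $E(\la^2)$. So each relation $\sum c_{\alpha\beta}t_\alpha t_\beta=0$ gives $\sum c_{\alpha\beta}v'_\alpha v_\beta\in\hbar V_{i+1}V_i$, and hence
$$\textstyle\sum c_{\alpha\beta}\,y_\alpha x_\beta\in\hbar B.$$
Thus in $B/\hbar B$ we have $y_\alpha=x_\alpha$, these elements commute, and they satisfy the dehomogenized quadratic equations of $X$. By (C3) there is a surjection $\hO(X)\to B/\hbar B$. Its composition with $B/\hbar B\to\hO(G)$ is the natural inclusion. So $B$ lifts $\hO(X)$. It is then topologically generated by the $x_\alpha$ alone, and also by the $y_\alpha$ alone. That is, $B=d_iC_id_i^{-1}=C_{i+1}$. In particular $C_i$ lifts $\hO(X)$.

For $v\in V_i$ we have $\Delta v\in(1\otimes d_i)(F\otimes C_i)$. In particular $\Delta d_i=(1\otimes d_i)\xi$, where $\xi$ has counit $1$ and so is invertible in $F\otimes C_i$. Therefore
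$$\Delta(d_i^{-1}v)=\xi^{-1}(1\otimes d_i^{-1})\Delta v\in F\otimes C_i,$$
and $C_i$ is a left coideal.
\end{proof}

\begin{definition}
Put $d=d_0$. The \emph{dual} of $(S,J)$ is $S^\vee=C_0^\vee$. It is the closed subalgebra of $F^\vee$ generated by $\hbar^{-1}d^{-1}\iota_0(J_1)$.
\end{definition}

\subsection{The inverse construction}

\begin{lemma}\label{recover}
Let $C$ be a formal quantization of $X$ and $Q=Q_C$. Let $W\subset A$ be a finitely generated left coideal with image $E(\la^n)$ in $\cO(G)$. Suppose that $W\subseteq wC$ for some $w\in W$ with $\ep(w)=1$. Then $\pi(w)$ is a group-like element lifting $\la^n$, and $W=A(\pi(w),1_Q)$.
\end{lemma}

\begin{proof}
As $\pi$ kills $FC^+$, we have $\pi(f)=\ep(f)\pi(w)$ for $f\in W$. So $(\id\otimes\pi)\Delta f=f\otimes\pi(w)$. Taking $f=w$ shows that $\pi(w)$ is group-like. Then $W\subseteq A(\pi(w),1_Q)$, with equality by Lemma \ref{bundles}(a) and Nakayama's lemma.
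\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $A$ be any quantization of a connected affine algebraic group $G$. Let $H$ be a coisotropic parabolic subgroup and $\cL_\la$ a very ample line bundle on $G/H$.

(a) For every pointed quantization $(S,J)$, the algebra $S^\vee$ is a quantization of $U(\fh^\perp)$ as a subalgebra and left coideal of $U(\fg^*)$.

(b) If $\theta$ lifts to a group-like element of $A$, then the map $\cP\to\cD$, $(S,J)\mapsto S^\vee$, is onto, and each of its fibres is a $\Gamma$-torsor.

(c) If $\theta$ does not lift, then $\cP$ is empty.

In particular, $\cP\to\cD$ is a bijection if $G$ is reductive or perfect.
\end{theorem}

\begin{proof}
Part (a) follows from Propositions \ref{forward} and \ref{formal}.

Let $(S,J)\in\cP$ and $Q=Q_{C_0}$. By \eqref{iota} and Proposition \ref{forward},
$$\iota_0(S_n)=V_{n-1}\cdots V_0\subseteq d_{n-1}\cdots d_0\,C_0 .$$
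So every $\la^n$ lifts to $Q$, by Lemma \ref{recover}. Then $\theta$ lifts by Corollary \ref{power}, which proves (c). The same lemma shows that $\chi=\pi(d)$ lifts $\la$, and that $V_0=A(\chi,1_Q)$. This element $\chi$ does not depend on $d$.

For (b), we show that $(S,J)\mapsto(C_0,\pi(d))$ is a bijection onto the set of pairs $(C,\chi)$, where $C$ is a formal quantization and $\chi$ is a lift of $\la$ to $Q_C$. This is enough by Proposition \ref{formal}, because for each $C$ the lifts $\chi$ form a $\Gamma$-torsor, by Proposition \ref{chain} and Lemma \ref{bundles}(b).

\smallskip

{\it Injectivity.} The pair determines $V_0$, and $\iota_0$ identifies $(S_1,J_1)$ with $(V_0,V_0^+)$. The map $S_1^{\otimes n}\to S_n$ is a Cartan quotient, so the comodule $S_1$ determines $S$. Finally, $J=SJ_1$ by Nakayama's lemma.

\smallskip

{\it Surjectivity.} Given $(C,\chi)$, take $\chi_i$ as in Proposition \ref{chain}. Put $V=A(\chi,1_Q)$, and choose isomorphisms $\phi_i:V\to A(\chi_{i+1},\chi_i)$ reducing to the identity, with $\phi_0=\id$. For each $i$, the map
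$$V^{\otimes n}\to A(\chi_{i+n},\chi_i),\qquad v_{n-1}\otimes\cdots\otimes v_0\mapsto\phi_{i+n-1}(v_{n-1})\cdots\phi_i(v_0),$$
is a Cartan quotient. Its kernel $K_n$ is therefore independent of $i$. Hence $\bigoplus K_n$ is a two-sided ideal of the tensor algebra of $V$. The quotient $S$ is a graded comodule algebra with $S_n\cong A(\chi_n,1_Q)$, so it deforms $\cO(G/H)$. Let $J_n$ correspond to $A(\chi_n,1_Q)^+$. Since $\ep$ is multiplicative, $J$ is a left ideal. Thus $(S,J)\in\cP$, and $\iota_0(S_1)=V$.

For $v\in V$ we have
$$\Delta(v)(1\otimes1_Q)=v\otimes\chi=\Delta(d)(d^{-1}v\otimes1_Q).$$
Multiplying by $\Delta(d)^{-1}$ and using \eqref{coinv}, we get $d^{-1}v\in C$. So $C_0\subseteq C$, and these two lifts are equal. Also $\pi(d)=\chi$. This proves (b).

\smallskip

If $G$ is reductive, then $H^2(G,\bk)=0$, so $\theta$ lifts. If $G$ is perfect, then $\theta=1$. In both cases $H^1(G,\bk)=0$, so $\Gamma=1$.
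\end{proof}

It remains to locate the spaces of \cite{cfg} inside $\cP$. Given a quantization $Q$ of $H$, a \emph{quantum section} is an element $d\in A$ such that $\pi(d)$ reduces to $\la$, $(\id\otimes\pi)\Delta d=d\otimes\pi(d)$, and the semi-invariants
$$\{f\in A\mid(\id\otimes\pi)\Delta f=f\otimes\pi(d^n)\},\qquad n\ge0,$$
form a graded algebra. We always point this algebra by the counit.

\begin{corollary}\label{sections}
For $(S,J)\in\cP$ the following are equivalent:

(i) $J$ is a two-sided ideal;

(ii) $d\,S^\vee d^{-1}=S^\vee$;

(iii) $(S,J)$ is isomorphic to the algebra of semi-invariants of a quantum section.
\end{corollary}

\begin{proof}
Clearly (iii) implies (i). If (i) holds, then $J_1m_1=0$, so $e_0$ and $e_1$ are proportional on $S_1$. Hence $V_1=V_0$ and $dC_0d^{-1}=C_1=C_0$, which gives (ii).

If (ii) holds, then $d$ normalizes $C_0=S^\vee\cap F$, so $V_0^n\subseteq d^nC_0$. By Lemma \ref{recover}, $V_0^n=A(\pi(d^n),1_Q)$. So $d$ is a quantum section. Its algebra of semi-invariants has the same pair $(C_0,\pi(d))$ as $(S,J)$, so the two are isomorphic.
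\end{proof}

\begin{remark}
{\it (1)} In the setting of \cite{cfg}, $d$ is an Ore element and the dual is built from the degree zero part of $\cO_q(G/H)[d^{-1}]$. By the last proof, this ring maps into $C_0$, and its image contains topological generators $vd^{-1}$ of $C_0$. So the completed dual of \cite{cfg} is $S^\vee$, and Theorem \ref{main}(a) contains their main theorem. The proof of part (a) takes place in $F$, so it also applies when $G$ is disconnected and $G/H$ is connected.

\smallskip

{\it (2)} The dual is visible only after completion. For $\fC\in\cD$ we have $\fC\cap A=A(1_Q,1_Q)=R$. So $\fC$ meets $A[\hbar^{-1}]$ only in the constants.
\end{remark}

\section{Examples}

If $G$ is reductive, then comodules and their morphisms lift, and $E(\la)$ has a unique deformation $V$. The Cartan quotients of the $V^{\otimes n}$ then form the unique deformation $S$ of $\cO(G/H)$. For the standard quantum group this is the quantum flag variety of \cite{so}. Theorem \ref{main} identifies $\cD$ with the set of point modules of this single algebra which specialize to $o$.

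\subsection{The Jordanian projective line}\label{jordan}

Let $A$ be the completed Jordanian quantization of $SL_2$ \cite{dmmz}. The entries $a,c$ of the first column of its defining matrix satisfy $ac-ca=\hbar c^2$. They generate a graded subalgebra and left coideal $S$, pointed by the two-sided ideal $J=(c)$. The corresponding quantum Borel subgroup is $Q=A/Ac$. Since $\Gamma=1$, the quantum sections for $\cO(n)$, $n\geq1$, are the elements $d\in S_n$ with $\ep(d)=1$.

\emph{None of them is an Ore element.} Suppose that $d^mc^n=xd$ with $x\in A$ and $m\ge1$. As $d$ normalizes $C_0$, we have $x\in d^mC_0\cap A\subseteq A(\pi(d^m),1_Q)=S_{mn}$.

Now $S$ embeds in the skew Laurent ring $R[z][c^{\pm1}]$ with $zc=c(z+\hbar)$, by $a=cz$. There $d=c^np(z)$ with $p$ monic of degree $n$. Our equation forces $p(z)$ to divide
$$p(z+n\hbar)\,p(z+2n\hbar)\cdots p(z+mn\hbar).$$
So for each root $\zeta$ of $p$, some $\zeta+in\hbar$ with $i\ge1$ is again a root. This is impossible in characteristic $0$. The equation $c^nd^m=dx$ is excluded in the same way.

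Thus the theorem of \cite{cfg} does not apply to this quantum subgroup, for any embedding. Theorem \ref{main} does, and the dual is topologically generated by $\hbar^{-1}a^{-1}c$.

\subsection{The standard quantum projective space}\label{projspace}

Let $A$ be the completion of the standard $\cO_q(SL_n)$, with generators $x_{ij}$, and let $X=\mathbb P^{n-1}$. Then $S$ is generated by $x_1,\dots,x_n$ with $x_ix_j=qx_jx_i$ for $i<j$, and $\rho(x_i)=\sum_jx_{ij}\otimes x_j$.

A point module specializing to $o$ has the basis $m_k=x_1^km_0$. The relations involving $x_1$ say that $x_jm_k=q^{-k}c_jm_{k+1}$ for $j\ge2$, with $c_j\in\hbar R$. The other relations say that $c_ic_j=0$ for $i\ne j$. So Theorem \ref{main} gives the complete list of duals:
$$\cD\;\cong\;\{(c_2,\dots,c_n)\in(\hbar R)^{n-1}\mid c_ic_j=0\text{ for }i\ne j\}.$$
The algebra attached to the point with $c_j=c$ and all other coordinates zero is topologically generated by
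$$\hbar^{-1}\big((x_{11}+c\,x_{1j})^{-1}(x_{i1}+c\,x_{ij})-c\,\delta_{ij}\big),\qquad i=2,\dots,n.$$
The ideal $J$ is two-sided only for $c=0$, and the same holds in every Veronese subalgebra. So quantum sections account for just one point of $\cD$. As $c$ is an arbitrary element of $\hbar R$, the example also shows why the converse has to be stated over $\bk[[\hbar]]$.

\subsection{A non-reductive example}

Case (c) of Theorem \ref{main} does occur. Let $A_0$ be the completed coordinate ring of the group scheme of matrices
$$\begin{pmatrix}\alpha&\hbar\beta\\ \hbar\gamma&\delta\end{pmatrix},\qquad\alpha\delta-\hbar^2\beta\gamma=1.$$
Its special fibre $G_0=\mathbb G_m\ltimes\mathbb G_a^2$ has the character $\alpha$. In terms of the usual basis of $\mathfrak{sl}_2$, its Lie algebra over $R$ is spanned by $\mathsf h,\hbar\mathsf e,\hbar\mathsf f$, and $[\hbar\mathsf e,\hbar\mathsf f]=\hbar^2\mathsf h$. The differential of a group-like element therefore kills $\mathsf h$. So no nontrivial power of $\alpha$ lifts.

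Take $G=G_0\times SL_2$, with the second factor undeformed, and $H=G_0\times B$ with $B$ a Borel subgroup. Let $\la_1$ be the character of $B$ defining $\cO(1)$. For $\la=\la_1$ the set $\cP$ is nonempty, hence so is $\cD$. For $\la=\alpha\la_1$ we have $\theta=\alpha^2$, and $\cP$ is empty. So the condition on $\theta$ cannot be dropped from part (b).

\end{document}
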